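# Kolmogorov's uniform limit theorem for half-spaces in high and infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate the sum of $n$ independent copies of an arbitrary random vector in $\mathbb R^d$ by an infinitely divisible law, uniformly over all half-spaces. No moment or smoothness assumption is made. We show that the worst-case error tends to zero if and only if $d=o(n)$. For optimally centred accompanying compound Poisson laws, its exact order is $\min\{1,(d/n)^{1/3}\}$. For general infinitely divisible laws it is at least of order $\min\{1,(d/n)^{2/3}\}$. As a consequence, Kolmogorov's theorem fails for half-spaces in every separable infinite-dimensional Banach space, and for balls in Hilbert space, even for compactly supported summands.

## 1. Introduction

Sums of independent, identically distributed (i.i.d.) real random variables need not have a non-degenerate limit law under any normalisation. Kolmogorov [7] proved that they are nevertheless close to infinitely divisible laws, at a rate that does not depend on the law of the summands. For random vectors, one would like to know how large the dimension may be before this breaks down.

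### 1.1. Short statement of problem and results

Let $S_n$ be a sum of $n$ i.i.d. vectors in $\mathbb R^d$. By Kolmogorov's theorem, each projection $\langle\theta,S_n\rangle$ is close to some infinitely divisible law on the line. We ask whether these laws can be chosen to be the projections of a *single* infinitely divisible vector.

Let $\psi(n,d)$ be the worst-case error of the best such approximation. Let $\varphi(n,d)$ be the same quantity when only accompanying laws are allowed; these arise by centring the summands and replacing their number by a Poisson variable. For $d\le n$, our bounds are as follows, up to absolute constants.

| Approximating laws | Lower bound | Upper bound |
|---|---|---|
| accompanying: $\varphi(n,d)$ | $(d/n)^{1/3}$ | $(d/n)^{1/3}$ |
| all infinitely divisible: $\psi(n,d)$ | $(d/n)^{2/3}$ | $(d/n)^{1/3}$ |

For $d\ge n$, both errors are bounded away from zero. The answer to the question is therefore positive exactly when $d=o(n)$. We do not determine the exact order of $\psi$ inside this range.

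The upper bound is proved in two steps. Helly's theorem first yields a point that is close to the trimmed mean in every direction at once. A comparison of characteristic exponents then shows that the remaining centring error enters only through its square.

The lower bound for $\psi$ uses a multinomial law. Its coordinates force a good approximant to have zero drift and mostly integer jumps. This is incompatible with the sum of the coordinates, whose variance is smaller than its mean.

### 1.2. Literature overview

On the line, Kolmogorov's original rate was $n^{-1/5}$. Le Cam [8] obtained $n^{-1/3}$ for suitably centred accompanying laws, and Ibragimov and Presman [6] showed that this order is optimal for that class. For general infinitely divisible approximants, Meshalkin [10] used binomial laws to obtain a lower bound of order $n^{-2/3}$, up to logarithms. Arak [1] proved that $n^{-2/3}$ is the exact order. See also [13] for the binomial case, and the monograph [2].

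In $\mathbb R^d$, Presman [12] obtained the rate $n^{-1/3}$ for distribution functions, with a constant depending on $d$. For symmetric summands, the origin is a suitable centre in all directions, and dimension-free bounds on polyhedra are available; see Götze and Zaitsev [4]. Zaitsev [15] showed that Kolmogorov's theorem fails in total variation, which does not decide the question for the much smaller class of half-spaces. To our knowledge, neither the admissible growth of $d$ nor the infinite-dimensional case has been settled for half-spaces and arbitrary summands.

Our proofs use several earlier ideas. Splitting a law into a bounded part and a rare part, and using the latter for smoothing, goes back to [6, 7, 8]. Binomial laws as extremal examples come from [1, 10, 13], and averaging characteristic functions against a kernel, rather than comparing them pointwise, is in the spirit of [1, 2]. Intersections of slabs around trimmed means were used in statistics by Lugosi and Mendelson [9]. The use of Helly's theorem parallels the classical proof of the centrepoint theorem.

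Section 2 fixes notation and states the results. Section 3 constructs the centre and gives the estimates for characteristic exponents. Section 4 derives the rates, and Section 5 treats infinite dimensions.

## 2. Definitions, notation and statement of results

### 2.1. Setting

Products and powers of measures are convolutions. We write $\delta_b$ for the point mass at $b$, and $e_1,\dots,e_d$ for the standard basis of $\mathbb R^d$. For a finite measure $\Lambda$, the associated compound Poisson law is
$$e(\Lambda):=e^{-\Lambda(\mathbb R^d)}\sum_{k\ge0}\frac{\Lambda^k}{k!}.$$
The letters $c,C$ denote positive absolute constants, which may change from line to line. Constants implicit in $O(\cdot)$ are also absolute.

For laws $F,G$ on $\mathbb R$, let
$$\rho(F,G):=\sup_x|F((-\infty,x])-G((-\infty,x])|.$$
For a law $F$ on $\mathbb R^d$, let $F_\theta$ be its image under $x\mapsto\langle\theta,x\rangle$. The uniform distance over half-spaces is
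$$\rho_H(F,G):=\sup_{\theta\in\mathbb R^d}\rho(F_\theta,G_\theta).$$
On a Banach space we use the same definition, with $\theta$ ranging over the dual.

Let $X_1,X_2,\dots$ be i.i.d. with law $F$, and let $N$ be an independent Poisson variable with mean $n$. For $a\in\mathbb R^d$, the *accompanying law* $A_{n,a}F$ is the law of
$$na+\sum_{i=1}^N(X_i-a).$$
It is infinitely divisible, and
$$(A_{n,a}F)_\theta=A_{n,\langle\theta,a\rangle}F_\theta.\tag{2.1}$$
With $F$ ranging over all laws on $\mathbb R^d$, and $D$ over the infinitely divisible ones, put
$$\varphi(n,d):=\sup_F\inf_a\rho_H(F^n,A_{n,a}F),\qquad \psi(n,d):=\sup_F\inf_D\rho_H(F^n,D).$$
Clearly $\psi\le\varphi$.

### 2.2. Summary of results

**Theorem 2.1 (Accompanying laws).** For all $n,d\ge1$,
$$c\min\{1,(d/n)^{1/3}\}\le\varphi(n,d)\le C\min\{1,(d/n)^{1/3}\}.$$

**Theorem 2.2 (Infinitely divisible laws).** For all $n,d\ge1$, there is a law $F$ on $\{0,e_1,\dots,e_d\}$ such that every infinitely divisible law $D$ on $\mathbb R^d$ satisfies
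$$\rho_H(F^n,D)\ge c\min\{1,(d/n)^{2/3}\}.$$

Together, these give the threshold.

**Corollary 2.3.** For any sequence of dimensions $(d_n)$, we have $\psi(n,d_n)\to0$ if and only if $d_n/n\to0$.

In infinite dimensions, a single law serves as a counterexample for every $n$.

**Theorem 2.4 (Infinite dimensions).** Every separable infinite-dimensional real Banach space carries a compactly supported law $F$ such that
$$\rho_H(F^n,D)\ge c$$
for all $n\ge1$ and all infinitely divisible laws $D$. In a Hilbert space, the same bound holds for the uniform distance over balls.

## 3. Centring and characteristic exponents

### 3.1. A common centre for all directions

Let $F$ be a law on $\mathbb R$ with quantile function $Q$, and let $0<p<1$. We denote by $m_p(F)$ and $s_p(F)$ the mean and standard deviation of $Q(\xi)$, where $\xi$ is uniform on $(p/2,1-p/2)$. These trimmed moments are always finite.

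**Proposition 3.1.** Let $F$ be a law on $\mathbb R^d$, and suppose that $0<(d+1)p\le1/4$. Put $\kappa:=2\sqrt{(d+1)p}$. Then there is an $a\in\mathbb R^d$ such that
$$|\langle\theta,a\rangle-m_p(F_\theta)|\le\kappa\,s_p(F_\theta)\qquad\text{for all }\theta\in\mathbb R^d.$$

*Proof.* Write $m(\theta):=m_p(F_\theta)$ and $s(\theta):=s_p(F_\theta)$. Since the trimming is symmetric, $m(t\theta)=tm(\theta)$ and $s(t\theta)=|t|s(\theta)$ for every real $t$. It therefore suffices to find a point common to the closed convex sets
$$H_\theta:=\{a:\langle\theta,a\rangle\le m(\theta)+\kappa s(\theta)\}.$$
The sets $H_{\pm e_i}$ have compact intersection. By compactness and Helly's theorem [5], we need only show that any $d+1$ of the sets $H_\theta$ meet.

Suppose that some $d+1$ of them do not. By Farkas' lemma and homogeneity, there are $\theta_0,\dots,\theta_d$ with
$$\sum_i\theta_i=0,\qquad\sum_i(m_i+\kappa s_i)<0,\tag{3.1}$$
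where $m_i:=m(\theta_i)$ and $s_i:=s(\theta_i)$.

Let $X$ have law $F$, put $Z_i:=\langle\theta_i,X\rangle$, and let $Q_i$ be the quantile function of $Z_i$. By randomising at atoms, we may construct variables $\xi_i$, each uniform on $(0,1)$, such that $Z_i=Q_i(\xi_i)$ almost surely. Define
$$B_i:=\{p/2<\xi_i<1-p/2\},\qquad B:=\bigcap_iB_i.$$
Then $\mathsf P(B^c)\le(d+1)p\le1/4$. Moreover,
$$\mathsf E[Z_i-m_i;B_i]=0,\qquad\mathsf E[(Z_i-m_i)^2;B_i]\le s_i^2.$$
The Cauchy–Schwarz inequality gives
$$|\mathsf E[Z_i-m_i;B]|=|\mathsf E[Z_i-m_i;B_i\setminus B]|\le s_i\sqrt{(d+1)p}.$$
Summing over $i$ and using $\sum_iZ_i=0$, we obtain
$$\mathsf P(B)\Big|\sum_im_i\Big|\le\sqrt{(d+1)p}\,\sum_is_i.$$
Since $\mathsf P(B)\ge3/4$, this contradicts (3.1). ∎

### 3.2. The cost of an inexact centre

We use the following smoothing inequality. If $G,H$ are laws on $\mathbb R$ with characteristic functions $g,h$, then for every $T>0$,
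$$\rho(G,H)\le C\int_{-T}^T\frac{|g(t)-h(t)|}{|t|}\,dt+\frac CT\int_{-T}^T|h(t)|\,dt.\tag{3.2}$$
It combines the general form of Esseen's smoothing inequality [11, Chapter V, §1] with his bound for concentration functions [11, Chapter III, §1].

The next lemma is a form of Esseen's classical estimate.

**Lemma 3.2.** Let $V=(V_-+V_+)/2$, where $V_-$ and $V_+$ are laws on $(-\infty,\alpha]$ and $[\beta,\infty)$ respectively, and $\ell:=\beta-\alpha>0$. Then the characteristic function $v$ of $V$ satisfies
$$\ell\int_{-1/\ell}^{1/\ell}|v(t)|^k\,dt\le Ck^{-1/2},\qquad k>0.$$

*Proof.* Let $Z=Y_+-Y_-$, where $Y_\pm$ are independent with laws $V_\pm$. Then $Z\ge\ell$ and
$$1-|v(t)|^2\ge\tfrac12\mathsf E(1-\cos tZ).$$
By Jensen's inequality,
$$|v(t)|^k\le e^{-k(1-|v(t)|^2)/2}\le\mathsf E\,e^{-k(1-\cos tZ)/4}.$$
For each $z\ge\ell$, periodicity gives
$$\ell\int_{-1/\ell}^{1/\ell}e^{-k(1-\cos tz)/4}\,dt\le\frac\ell z\Big(\frac z{\pi\ell}+1\Big)\int_{-\pi}^{\pi}e^{-k(1-\cos y)/4}\,dy\le Ck^{-1/2}.$$
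Take $z=Z$ and then expectations. ∎

**Proposition 3.3.** Let $F$ be a law on $\mathbb R$, let $0<p\le1/4$ and let $0\le\kappa\le1$. If $|a-m_p(F)|\le\kappa s_p(F)$, then
$$\rho(F^n,A_{n,a}F)\le C\big(\kappa^2+p+(np)^{-1/2}\big).$$

*Proof.* We may assume that $np\ge1$. After a translation we may also assume that $a=0$, so that $A_{n,a}F=e(nF)$.

Let $Q$ be the quantile function of $F$. Let $V_-$, $U$ and $V_+$ be the images under $Q$ of the uniform laws on $(0,p/2)$, $(p/2,1-p/2)$ and $(1-p/2,1)$. Then
$$F=(1-p)U+pV,\qquad V:=(V_-+V_+)/2.$$
Put $\alpha:=Q(p/2)$, $\beta:=Q(1-p/2)$ and $\ell:=\beta-\alpha$. The law $U$ is carried by $[\alpha,\beta]$. Its mean $m$ and standard deviation $s$ satisfy $|m|\le\kappa s$ and $s\le\ell/2$.

Let $\lambda:=n(1-p)$, and let $L$ have law $\mathrm{Bin}(n,p)$. We have
$$F^n=\mathsf E[U^{n-L}V^L],\qquad e(nF)=e(\lambda U)\,e(npV).$$
The total variation distance between $\mathrm{Bin}(n,p)$ and the Poisson law with mean $np$ is at most $p$ [3]. Hence
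$$\rho(F^n,e(nF))\le p+\mathsf E\Delta_L,\qquad\Delta_k:=\rho\big(U^{n-k}V^k,\ e(\lambda U)V^k\big).\tag{3.3}$$
If $s=0$, then $U=\delta_0$ and every $\Delta_k$ vanishes. So suppose that $s>0$.

The law $U$ is carried by $[-2\ell,2\ell]$ and has second moment at most $2s^2$. Let $u$ be its characteristic function, and put $T:=c_0/\ell$, where $c_0\le1$ is a sufficiently small absolute constant. For $|t|\le T$, Taylor's formula gives $|u(t)-1|\le2s|t|$ and
$$u(t)-1=imt-\tfrac12(s^2+m^2)t^2+O(\ell s^2|t|^3),$$
$$\log u(t)=imt-\tfrac12s^2t^2+O(\ell s^2|t|^3).$$
By the choice of $c_0$, both expressions have real part at most $-s^2t^2/4$.

Fix $k$ such that $j:=k-np$ satisfies $|j|\le np/2$. Then $k\ge np/2$, and both $n-k=\lambda-j$ and $\lambda$ are at least $n/2$. Since $|e^z-e^w|\le e^{\max(\Re z,\Re w)}|z-w|$, for $|t|\le T$ we have
$$\big|u(t)^{n-k}-e^{\lambda(u(t)-1)}\big|\le Ce^{-ns^2t^2/8}\Big(|j|\kappa s|t|+(|j|+n\kappa^2)s^2t^2+n\ell s^2|t|^3\Big).$$

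Now apply (3.2) to $\Delta_k$, writing $v$ for the characteristic function of $V$. In the first two terms above, use $|v|\le1$ and integrate over $\mathbb R$. In the third, use the boundedness of $ns^2t^2e^{-ns^2t^2/8}$. This gives
$$\Delta_k\le C\Big(\frac{|j|\kappa}{\sqrt n}+\frac{|j|}n+\kappa^2+\ell\int_{-1/\ell}^{1/\ell}|v(t)|^k\,dt\Big),$$
where the last term also covers the second integral in (3.2). By Lemma 3.2, that term is at most $C(np)^{-1/2}$.

Finally, $\mathsf E|L-np|\le\sqrt{np}$ and $\mathsf P(|L-np|>np/2)\le4/(np)$. Therefore
$$\mathsf E\Delta_L\le C\big(\kappa\sqrt p+\kappa^2+(np)^{-1/2}\big).$$
Since $\kappa\sqrt p\le\kappa^2+p$, the claim follows from (3.3). ∎

### 3.3. Infinitely divisible laws close to a binomial law

Throughout this subsection, $B=\mathrm{Bin}(n,r)$ with $r\le1/4$ and $\sigma:=\sqrt{nr}\ge4$. We write
$$\Psi_B(t):=n\log\big(1+r(e^{it}-1)\big),$$
using the principal logarithm. For an infinitely divisible law $G$, we write $\Psi_G$ for the continuous logarithm of its characteristic function with $\Psi_G(0)=0$.

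We need three lemmas. The first compares smooth averages of exponents, the second supplies the functions to average against, and the third deals with the lattice structure.

**Lemma 3.4.** There is an absolute $\eta_0>0$ with the following property. Let $G$ be infinitely divisible on $\mathbb R$, with $\rho(G,B)\le\eta$ for some $\eta\in(0,\eta_0]$. Let $\Omega\in C^2(\mathbb R;\mathbb C)$ vanish outside $[-2,2]$. Then
$$\Big|\int(\Psi_G-\Psi_B)(u/\sigma)\,\Omega(u)\,du\Big|\le C\eta\|\Omega\|_{C^2}.$$

*Proof.* Let $\tilde G,\tilde B$ be the images of $G,B$ under $x\mapsto(x-nr)/\sigma$, and let $g,f$ be their characteristic functions. The second moment of $\tilde B$ is at most one, so $|f'|,|f''|\le1$. Since $n\ge64$,
$$|f(u)|^2\ge(1-u^2/n)^n\ge e^{-8},\qquad|u|\le2.$$

Put $R:=\eta^{-1/3}$. Integration by parts on $[-R,R]$, together with Chebyshev's inequality outside this interval, gives
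$$|g(u)-f(u)|\le C(R\eta+R^{-2})\le C\eta^{2/3},\qquad|u|\le2.$$
Thus $|g/f-1|\le1/2$ on $[-2,2]$ if $\eta_0$ is small. By continuity, $(\Psi_G-\Psi_B)(u/\sigma)$ is the principal logarithm of $g(u)/f(u)$ there. Hence
$$(\Psi_G-\Psi_B)(u/\sigma)=\frac{g(u)-f(u)}{f(u)}+O(\eta^{4/3}).$$

It remains to estimate
$$\int\frac{g-f}{f}\,\Omega\,du=\int H\,d(\tilde G-\tilde B),\qquad H(y):=\int e^{iuy}\frac{\Omega(u)}{f(u)}\,du.$$
Two integrations by parts in $u$ show that $|H'(y)|\le C\|\Omega\|_{C^2}/(1+y^2)$. The integral against $\tilde G-\tilde B$ therefore has modulus at most $\eta\int|H'|\le C\eta\|\Omega\|_{C^2}$. ∎

The functions in the next lemma are bounded substitutes for $x(x-1)$ and $(x+1)x(x-1)(x-2)$. These polynomials are nonnegative on $\mathbb Z$, and their derivatives at zero have opposite signs.

**Lemma 3.5.** For all sufficiently large $\sigma$, there are real functions $h_1,h_2$ such that, for $j=1,2$:

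1. $h_j(x)=\sigma^{2j}\int(e^{iux/\sigma}-1)\Omega_j(u)\,du$, where $\Omega_j$ vanishes outside $[-2,2]$ and $\|\Omega_j\|_{C^2}\le C$;
2. $h_j\ge0$ on $\mathbb Z$ and $h_j\ge-2$ on $\mathbb R$;
3. $h_j(1)=0$, $h_1(2)\ge1$, $h_2(2)=0$, $h_1'(0)\le-1/2$ and $h_2'(0)\ge1$.

*Proof.* Fix a smooth even probability density $W$ supported in $[-1,1]$. Let $w$ be its characteristic function and $\tau$ its variance. Then $w$ is even, it decreases on $[0,\pi]$, and $\sup_{|y|\ge\pi}w(y)<1$. Define
$$\gamma(x):=\frac{2\sigma^2}{\tau}\Big(1-w\Big(\frac{x-1/2}{\sigma}\Big)\Big),$$
$$h_1:=\gamma-\gamma(0),\qquad h_2:=(\gamma-\gamma(0))(\gamma-\gamma(2)).$$

The function $\gamma$ is symmetric about $1/2$, and $0\le\gamma(x)\le(x-1/2)^2$. For large $\sigma$, we also have $\gamma(x)\ge\gamma(2)>\gamma(0)$ whenever $|x-1/2|\ge3/2$. So both $h_j$ vanish at $0$ and $1$ and are nonnegative on $\mathbb Z$. Moreover,
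$$h_1\ge-\tfrac14,\qquad h_2\ge-\tfrac14(\gamma(2)-\gamma(0))^2\ge-2.$$
This proves (2).

As $\sigma\to\infty$, the function $\gamma$ converges to $(x-1/2)^2$ in $C^1$ on compact sets. Hence $h_1(2)\to2$, $h_1'(0)\to-1$ and $h_2'(0)\to2$, which proves (3).

Finally, $\sigma^{-2j}h_j(x)$ is a polynomial of degree at most two in $w((x-1/2)/\sigma)$, with bounded coefficients. Since $h_j(0)=0$, (1) holds with $\Omega_j(u)$ equal to $e^{-iu/(2\sigma)}$ times a linear combination of $W(u)$ and $(W*W)(u)$ with bounded coefficients. ∎

**Lemma 3.6.** Let $G$ be infinitely divisible on $\mathbb R$, with $G(\mathbb Z)\ge1-\varepsilon$ and $\varepsilon\le1/4$. Then $G=\delta_b\,e(\Lambda)$, where $\Lambda$ is finite, $b\in\mathbb Z$ and $\Lambda(\mathbb R\setminus\mathbb Z)\le4\varepsilon$.

*Proof.* An infinitely divisible law with an atom has no Gaussian part and has finite Lévy measure [14, Theorem 27.4]. Thus $G=\delta_be(\Lambda)$ with $\Lambda$ finite.

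For each integer $k$, the characteristic function of $G$ has modulus at least $1-2\varepsilon$ at $2\pi k$. Hence
$$\int(1-\cos2\pi kx)\,\Lambda(dx)\le-\log(1-2\varepsilon)\le4\varepsilon.$$
Averaging over $k=1,\dots,M$ and letting $M\to\infty$ gives $\Lambda(\mathbb R\setminus\mathbb Z)\le4\varepsilon$. It follows that $G(b+\mathbb Z)\ge e^{-4\varepsilon}>\varepsilon$, which forces $b\in\mathbb Z$. ∎

**Proposition 3.7.** There is an absolute $\sigma_0$ such that the following holds for $\sigma\ge\sigma_0$. Let $G=\delta_be(\Lambda)$, where $\Lambda$ is a finite measure on $\mathbb R$, and put $\nu:=\Lambda(\mathbb R\setminus\mathbb Z)$. Suppose that $\rho(G,B)\le\eta$ for some $\eta\in(0,\eta_0]$. Then
$$|b|\le C(\eta\sigma^4+\nu+r^2\sigma^3).\tag{3.4}$$
If $b=0$, then also
$$r\le C(\eta+\nu/\sigma^2).\tag{3.5}$$

*Proof.* We have $\Psi_G(t)=ibt+\int(e^{itx}-1)\Lambda(dx)$. Lemma 3.5 therefore gives
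$$\sigma^{2j}\int\Psi_G(u/\sigma)\Omega_j(u)\,du=bh_j'(0)+\int h_j\,d\Lambda\ge bh_j'(0)-2\nu.$$

For the binomial law, put $z:=e^{it}-1$. Then
$$\Psi_B(t)=nrz-\tfrac12nr^2z^2+O(nr^3|t|^3),\qquad z^2=(e^{2it}-1)-2(e^{it}-1).$$
Using $h_j(1)=0$ and $nr=\sigma^2$, we obtain
$$\sigma^{2j}\int\Psi_B(u/\sigma)\Omega_j(u)\,du=-\tfrac12r\sigma^2h_j(2)+O(r^2\sigma^{2j-1}).$$
Lemma 3.4 now yields, for $j=1,2$,
$$bh_j'(0)+\tfrac12r\sigma^2h_j(2)\le2\nu+C\eta\sigma^{2j}+Cr^2\sigma^{2j-1}.\tag{3.6}$$

Taking $j=1$ if $b<0$, and $j=2$ if $b>0$, proves (3.4).

If $b=0$, then (3.6) with $j=1$ gives $r\le4\nu/\sigma^2+C\eta+Cr^2/\sigma$. For $\sigma_0$ large, the last term is at most $r/2$. This proves (3.5). ∎

## 4. Rates of convergence

### 4.1. The upper bound

*Proof of the upper bound in Theorem 2.1.* We may assume that $d\le n$. Put $p:=\frac18(d^2n)^{-1/3}$, so that
$$(d+1)p\le\tfrac14(d/n)^{1/3},\qquad np=\tfrac18(n/d)^{2/3}.$$
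Given $F$, choose $a$ by Proposition 3.1; here $\kappa^2\le(d/n)^{1/3}\le1$. Proposition 3.3 then applies to every $F_\theta$, with centre $\langle\theta,a\rangle$. By (2.1),
$$\rho_H(F^n,A_{n,a}F)\le C\big(\kappa^2+p+(np)^{-1/2}\big)\le C(d/n)^{1/3}.\qquad∎$$

### 4.2. The lower bounds

Both lower bounds use the laws
$$F=(1-p)\delta_0+q\sum_{i=1}^d\delta_{e_i},\qquad q:=\frac Kn,\quad p:=dq,\tag{4.1}$$
with different choices of $K$. Under $F^n$, each coordinate has law $\mathrm{Bin}(n,q)$, and the sum of the coordinates has law $\mathrm{Bin}(n,p)$.

*Proof of Theorem 2.2.* Let $c_1\le1$ be a small absolute constant and $K_0$ a large one, both to be specified.

Suppose first that $K:=(n/d)^{1/3}\ge K_0$. Take $F$ as in (4.1), so that $p=K^{-2}$. Assume that some infinitely divisible law $D$ satisfies
$$\rho_H(F^n,D)\le\eta:=c_1K^{-2}.$$

Let $D_i$ be the $i$-th coordinate marginal of $D$. At any single point, the masses of $D_i$ and $\mathrm{Bin}(n,q)$ differ by at most $2\eta$. At most $3K^{3/4}$ integers lie within distance $K^{3/4}$ of $K$. By Chernoff's bound, they carry all but $2e^{-\sqrt K/3}$ of the binomial mass. So, for $K_0$ large,
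$$D_i(\mathbb Z)\ge1-6\eta K^{3/4}-2e^{-\sqrt K/3}\ge1-7K^{-5/4}.$$
By Lemma 3.6,
$$D_i=\delta_{b_i}e(\Lambda_i),\qquad b_i\in\mathbb Z,\qquad\Lambda_i(\mathbb R\setminus\mathbb Z)\le28K^{-5/4}.$$
Apply (3.4) with $\sigma^2=K$ and $r=q\le K^{-2}$. It gives
$$|b_i|\le C\big(c_1+K^{-5/4}+K^{-5/2}\big)<1,$$
provided $c_1$ is small and $K_0$ is large. Since $b_i$ is an integer, $b_i=0$.

The Gaussian covariance matrix of $D$ has zero diagonal, so it vanishes. The Lévy measure $\Lambda$ of $D$ is finite on each set $\{x_i\ne0\}$, so it is finite. The drift of $D$ is $(b_1,\dots,b_d)=0$. Thus $D=e(\Lambda)$.

Under $D$, the sum of the coordinates therefore has law $e(\Lambda')$, where $\Lambda'$ is the image of $\Lambda$ under summation. A vector whose coordinate sum is not an integer has a non-integer coordinate, so
$$\Lambda'(\mathbb R\setminus\mathbb Z)\le28dK^{-5/4}.$$
Apply (3.5) with $r=p=K^{-2}$ and $\sigma^2=np=dK$. We obtain
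$$K^{-2}\le C\big(c_1K^{-2}+K^{-9/4}\big).$$
This is impossible when $c_1$ is small and $K_0$ is large. The theorem follows for $n/d\ge K_0^3$.

Next suppose that $n/d<K_0^3$ and $n\ge2K_0^3$. Put $d':=\lfloor n/K_0^3\rfloor$, so that $1\le d'\le d$ and $K_0^3\le n/d'\le2K_0^3$. Use the preceding example on the first $d'$ coordinates. Projection preserves infinite divisibility and does not increase $\rho_H$, so the error is bounded below by an absolute constant.

For the finitely many $n<2K_0^3$, take $F=(\delta_0+\delta_{e_1})/2$. The law $\mathrm{Bin}(n,1/2)$ is bounded and non-degenerate, hence not infinitely divisible. The infinitely divisible laws form a weakly closed set, so $\mathrm{Bin}(n,1/2)$ is at positive $\rho$-distance from them. ∎

*Proof of the lower bound in Theorem 2.1.* Since $\varphi\ge\psi$, Theorem 2.2 allows us to assume that $n/d$ exceeds a large absolute constant. Take $F$ as in (4.1) with $K:=(n/d)^{2/3}$. Then
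$$p=K^{-1/2}=(d/n)^{1/3}.$$
Let $a\in\mathbb R^d$, and put $\eta:=\rho_H(F^n,A_{n,a}F)$.

Suppose that $a=0$. Under $A_{n,0}F$, the sum of the coordinates is Poisson with mean $np$. Either $\eta>\eta_0$, or (3.5) applies with $r=p$, $\sigma^2=dK$ and $\nu=0$. In both cases $\eta\ge cp$.

Suppose instead that $a_i\ne0$ for some $i$. The $i$-th marginal of $A_{n,a}F$ is the law of
$$na_i-a_iN_0+(1-a_i)N_1,$$
where $N_0,N_1$ are independent Poisson variables with means $n-K$ and $K$. Conditioning on $N_1$ shows that all its atoms have mass at most $Cn^{-1/2}$. By Chebyshev's inequality, $\mathrm{Bin}(n,q)$ has an atom of mass at least $cK^{-1/2}$. Hence
$$2\eta\ge cK^{-1/2}-Cn^{-1/2}.$$
Since $K/n\le p$ is small, we again obtain $\eta\ge cp$. ∎

## 5. Infinite dimensions

*Proof of Theorem 2.4.* An infinite-dimensional Banach space contains an infinite biorthogonal system of unit vectors and continuous linear functionals. Index such a system as $(x_{k,i},x^*_{k,i})$, with $k\ge1$ and $1\le i\le k$.

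For each $k$, let $F^{(k)}$ be the law on $\{0,e_1,\dots,e_k\}$ given by Theorem 2.2 with $n=d=k$. Let $Y^{(k)}$ be independent vectors with these laws, and let $F$ be the law of
$$X:=\sum_{k\ge1}2^{-k}\sum_{i=1}^kY_i^{(k)}x_{k,i}.$$
The $k$-th term has norm at most $2^{-k}$. So $X$ takes values in a continuous image of a product of finite sets, and $F$ has compact support.

For each $n$, the continuous linear map
$$\Pi_nx:=\big(2^nx^*_{n,i}(x)\big)_{i=1}^n$$
sends $F^n$ to $(F^{(n)})^n$. It sends any infinitely divisible law $D$ to an infinitely divisible law on $\mathbb R^n$. Theorem 2.2 gives
$$\rho_H(F^n,D)\ge\rho_H\big((F^{(n)})^n,\ D\circ\Pi_n^{-1}\big)\ge c.$$

In a Hilbert space, let $\|\theta\|=1$ and $t\in\mathbb R$. The half-space $\{x:\langle\theta,x\rangle>t\}$ is the increasing union, as $R\to\infty$, of the open balls with centre $(t+R)\theta$ and radius $R$. The uniform distance over open balls is therefore at least $\rho_H$. The same is true for closed balls, since every open ball is an increasing union of closed ones. ∎
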